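\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{\mathsf T}

\title[Matrixizations of generalized Markov numbers]{A short proof of the matrixization theorems for generalized Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Markov number, Cohn matrix, Markov-monodromy matrix, continued fraction}
\subjclass[2020]{11D25, 11A55}

\begin{document}
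\begin{abstract}
Gyoda, Maruyama and Sato showed that two families of matrices in $SL(2,\ZZ)$ reproduce the tree of positive integer solutions of $x^2+y^2+z^2+k(yz+zx+xy)=(3+3k)xyz$. They related the families by two bijections, and computed the entries from the signs met along a line segment. We give a short, self-contained proof of these results. The algebraic part rests on the fact that the defining relations of the two families are equivalent by the Cayley--Hamilton theorem. The combinatorial part rests on the fact that a lattice triangle of area $1/2$ has no half-integral interior point.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background}
Fix an integer $k\geq0$ and put $K=3k+3$. A \emph{$k$-generalized Markov triple} (\emph{$k$-GM triple}) is a solution in positive integers of
\[
x^2+y^2+z^2+k(yz+zx+xy)=Kxyz,
\]
and its entries are \emph{$k$-GM numbers}. Gyoda and Matsushita \cite{GMt} arranged these triples in a tree. The lift of this tree to $SL(2,\ZZ)$ is due to Cohn \cite{Cohn} for $k=0$, and to Gyoda and Maruyama \cite{GMa} in general. Gyoda, Maruyama and Sato \cite{GMS} found a second lift, compared it with the first, and described both by continued fractions.

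This is the main result of \cite{GMS}. We state it in three parts, Theorems \ref{thm:trees}, \ref{thm:maps} and \ref{thm:cf}, and prove it without using any statement of \cite{GMt,GMa,GMS}. The applications in \cite{GMS} to parabolic fixed points and toric singularities are not treated here.

\subsection{The two matrixizations}
Throughout, we use the matrices
\[
L=\begin{bmatrix}1&0\\1&1\end{bmatrix},\quad
U=\begin{bmatrix}1&1\\0&1\end{bmatrix},\quad
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
H=L^K,\quad S=kH,\quad T=-H^{-1}.
\]
For a triple $\tau$ of matrices, $\pi(\tau)$ denotes the triple of their $(1,2)$-entries, and we say that $\tau$ lies \emph{over} $\pi(\tau)$.

\begin{definition}[\cite{GMa,GMS}]
A triple in $SL(2,\ZZ)^3$ lying over a $k$-GM triple is called
\begin{itemize}
\item a \emph{$k$-Markov-monodromy triple} (\emph{$k$-MM triple}) $(X,Y,Z)$ if $XYZ=T$ and each member has trace $-k$;
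\item a \emph{$k$-generalized Cohn triple} (\emph{$k$-GC triple}) $(P,Q,R)$ if $Q=PR-S$ and each member $A$ has trace $Ka_{12}-k$.
\end{itemize}
\end{definition}

For $(a,b,c)\in\ZZ^3$ put
\[
a'=Kbc-kb-kc-a,\quad b'=Kac-ka-kc-b,\quad c'=Kab-ka-kb-c.
\]
The following table defines four operations on each kind of triple.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&(a,b,c)&(X,Y,Z)&(P,Q,R)\\\hline
\alpha&(a,c',b)&(X,YZY^{-1},Y)&(P,PQ-S,Q)\\
\beta&(b,a',c)&(Y,Y^{-1}XY,Z)&(Q,QR-S,R)\\
\alpha^{-1}&(a,c,b')&(X,Z,Z^{-1}YZ)&(P,R,P^{-1}(R+S))\\
\beta^{-1}&(b',a,c)&(XYX^{-1},X,Z)&((P+S)R^{-1},P,R)
\end{array}
\]
On $\ZZ^3$ the \emph{Vieta jumpings} $\alpha,\beta$ are bijections, with the inverses shown.

\begin{theorem}[{\cite[Theorems 1.3, 1.4]{GMS}}]\label{thm:trees}
Let $\mathcal X$ be the set of $k$-MM triples or the set of $k$-GC triples. Let $\tau\in\mathcal X$ lie over $(a,b,c)$.
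\begin{itemize}
\item[(1)] The operations $\alpha,\beta$ are bijections of $\mathcal X$ with the inverses shown, and they commute with $\pi$.
\item[(2)] If $b>\max\{a,c\}$, then $\tau$ arises from a unique element of $\mathcal X$ over $(1,k+2,1)$ by a unique sequence of operations $\alpha,\beta$.
\item[(3)] If $b\leq\max\{a,c\}$, then $\tau$ arises from a unique element of $\mathcal X$ over $(1,1,1)$ by a unique sequence of operations $\alpha^{-1},\beta^{-1}$.
\item[(4)] Let $\ell\in\ZZ$. Over each of $(1,k+2,1)$ and $(1,1,1)$ there is exactly one element of $\mathcal X$ whose first member has $(1,1)$-entry $\ell$.
\end{itemize}
\end{theorem}

The triples in (4) over $(1,k+2,1)$ are the roots of binary trees $\mathrm{MM}\TT(k,\ell)$ and $\mathrm{GC}\TT(k,\ell)$, in which $\alpha$ gives the left child and $\beta$ the right child. In the same way, those over $(1,1,1)$ generate trees $\mathrm{MM}\TT^\dag(k,\ell)$ and $\mathrm{GC}\TT^\dag(k,\ell)$ under $\alpha^{-1}$ and $\beta^{-1}$.

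\subsection{Relations between the two matrixizations}
Define
\[
\psi(A)=\begin{bmatrix}-a_{11}+ka_{12}-k&a_{12}\\a_{21}-(k+3)a_{11}+k(2k+3)(a_{12}-1)&-a_{22}+(2k+3)a_{12}-k\end{bmatrix},
\]
\begin{align*}
\Psi(X,Y,Z)&=(\psi(X),\psi(Y),\psi(Z)),\\
\Phi(X,Y,Z)&=(-(YZ)^{-1},-(XZ)^{-1},-(XY)^{-1}),
\end{align*}
and let $\mu(a,b,c)=(a,b',c)$.

\begin{theorem}[{\cite[Theorems 1.5--1.7]{GMS}}]\label{thm:maps}
Both $\Psi$ and $\Phi$ are bijections from the $k$-MM triples to the $k$-GC triples. They satisfy
\begin{itemize}
\item[(1)] $\Psi\alpha=\alpha\Psi$, $\Psi\beta=\beta\Psi$ and $\pi\Psi=\pi$;
\item[(2)] $\Phi\alpha=\alpha^{-1}\Phi$, $\Phi\beta=\beta^{-1}\Phi$ and $\pi\Phi=\mu\pi$;
\item[(3)] $(\Psi^{-1}\Phi)^2=\mathrm{id}$ and $(\Phi\Psi^{-1})^2=\mathrm{id}$, so that $\Phi^{-1}=\Psi^{-1}\Phi\Psi^{-1}$.
\end{itemize}
\end{theorem}

\subsection{Computation from an irreducible fraction}
The Farey tree attaches to each irreducible fraction $t\in(0,1]$ a $k$-GM number $m_t$, a matrix $M_t$ of $\mathrm{MM}\TT(k,0)$ and a matrix $C_t$ of $\mathrm{GC}\TT(k,-k)$. A segment of slope $t$ determines a continued fraction $F^+(k,t)$. The definitions are recalled in Section \ref{sec:defs}.

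Let $N(a_1,\dots,a_n)$ be the numerator of the regular continued fraction $[a_1,\dots,a_n]$, with $N(\ )=1$.

\begin{theorem}[{\cite[Theorem 7.10]{GMS}}]\label{thm:cf}
Let $t\in(0,1]$ and $F^+(k,t)=[a_1,\dots,a_n]$. Write $N_{i,j}=N(a_i,\dots,a_j)$. Then
\[
M_t=\begin{bmatrix}-N_{1,n-1}&N_{1,n}\\-N_{2,n-1}&N_{2,n}\end{bmatrix},\qquad
C_t=\begin{bmatrix}N_{2,n}&N_{1,n}\\KN_{2,n}-N_{2,n-1}&KN_{1,n}-N_{1,n-1}\end{bmatrix}.
\]
In particular, the numerator of $F^+(k,t)$ is $m_t$.
\end{theorem}

In \cite{GMS} the entries are written as numbers of perfect matchings. This is the same statement, because the snake graph $\mathcal G[a_1,\dots,a_n]$ has exactly $N(a_1,\dots,a_n)$ perfect matchings \cite[Theorem 3.4]{CS}. Snake graphs play no role in our proof.

\begin{corollary}[{\cite[Theorems 1.13, 1.15]{GMS}; see Remark \ref{rem:reading}}]\label{cor:numbers}
Let $(r,t,s)$ run over the vertices of the Farey tree with $t\in(0,1]$.
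\begin{itemize}
\item[(1)] Up to order, $(m_r,m_t,m_s)$ runs exactly once over the $k$-GM triples other than $(1,1,1)$.
\item[(2)] The numerators of the $F^+(k,t)$ are precisely the $k$-GM numbers other than $1$.
\item[(3)] We have $F^+(k,t)=m_t/u_t^+$, where $u_t^+$ is the unique integer with $0<u_t^+<m_t$ and $m_ru_t^+\equiv m_s\pmod{m_t}$.
\end{itemize}
\end{corollary}

\subsection{Comparison with earlier proofs}
In \cite{GMS}, the tree structure of $k$-GC triples is imported from \cite{GMa} and carried over to $k$-MM triples by expanding matrix identities entry by entry. The map $\Phi$ is inverted by taking square roots of matrices, separately for $k=0$, $k=2$ and the other $k$, and then by induction along the trees. Theorem \ref{thm:cf} is obtained from Christoffel words, estimates for crossing heights and a case-by-case count of perfect matchings, with one induction for $M_t$ and another for $C_t$.

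Later work treats the more general equation with three parameters $k_1,k_2,k_3$, which we do not consider. Banaian and Gyoda \cite{BG} lift the theory to cluster variables, using fence posets and skein relations for the combinatorial part. They also place $\Psi$ in a family $\Psi_g$, and we borrow this parameter. Factorizations of generalized Cohn matrices into continued fraction matrices appear in \cite{G1}; see also the survey \cite{G3}. The operations on Markov-monodromy triples are Hurwitz moves, a viewpoint used in \cite{G4}.

The closest earlier work is Gyoda's paper \cite{G2}. It realizes the Markov-monodromy matrix of slope $t$ by a word $\omega_t$ in a free group $\langle x,y,z\rangle$, and shows that $xyz\omega_t^{-1}$ gives the generalized Cohn matrix up to a fixed change of signs. For those matrices this is in substance our product formula \eqref{eq:psi}, so we claim no priority for that formula. In \cite{G2} it is the concluding comparison, and the continued fraction formula for $m_t$ is quoted from \cite{BG}.

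Here the product formula is applied directly to the defining relations, and identifies them in one line. Since two members of a triple determine the third, compatibility with $\alpha$ and $\beta$ then needs no calculation. The same principle shows that $\Psi^{-1}\Phi$ is an involution, and this gives the bijectivity of $\Phi$ without square roots or induction. For Theorem \ref{thm:cf} we keep the recursion for signs found in \cite[Proposition 7.12]{GMS}, but prove it by looking at a single triangle. Written with matrices, that recursion is the relation $XYZ=T$, so nothing has to be counted.

\section{Generalized Markov tree and its inverse}
This section contains the usual descent, which for general $k$ is due to \cite{GMt}. We include it for completeness. For a $k$-GM triple $(a,b,c)$, the integers $b$ and $b'$ are the roots of
\[
f(x)=x^2+(ka+kc-Kac)x+a^2+kac+c^2.
\]
Thus $b'=(a^2+kac+c^2)/b>0$, and similarly for $a'$ and $c'$. Hence $\alpha^{\pm1}$, $\beta^{\pm1}$ and $\mu$ preserve the set of $k$-GM triples. Call a $k$-GM triple \emph{peaked} if $b>\max\{a,c\}$.

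\begin{proposition}\label{prop:descent}
Each peaked triple arises from $(1,k+2,1)$ by a unique sequence of operations $\alpha,\beta$. Each of the other $k$-GM triples arises from $(1,1,1)$ by a unique sequence of operations $\alpha^{-1},\beta^{-1}$.
\end{proposition}

The proof needs one inequality.

\begin{lemma}\label{lem:roots}
Let $(a,b,c)$ be a $k$-GM triple. If $a=c=1$, then $\{b,b'\}=\{1,k+2\}$. Otherwise $\max\{a,c\}$ lies strictly between $b$ and $b'$. In particular, $(1,1,1)$ is the only $k$-GM triple whose largest entry is repeated.
\end{lemma}

\begin{proof}
If $a=c=1$, then $f(x)=(x-1)(x-k-2)$. Otherwise we may assume $a\leq c$ and $c>1$. Then $c^2\leq ac^2$, $ac\leq ac^2$ and $a^2<ac^2$, so
\[
f(c)=(k+2)c^2+2kac+a^2-Kac^2<0.
\]
For the last assertion, put a largest entry in the middle.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $(a,b,c)$ be peaked. Then $a',c'>b$, so its images under $\alpha$ and $\beta$ are peaked. Its preimages are $(a,c,b')$ and $(b',a,c)$. For $(1,k+2,1)$ neither is peaked. In every other case Lemma \ref{lem:roots} gives $b'<\max\{a,c\}$, and its last assertion, applied to $(a,b',c)$, gives $a\neq c$. So exactly one preimage is peaked, and its middle entry is less than $b$. Induction on $b$ proves the first statement.

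By Lemma \ref{lem:roots}, the involution $\mu$ exchanges the peaked triples with the others. Since $\mu\alpha=\alpha^{-1}\mu$ and $\mu\beta=\beta^{-1}\mu$, the second statement follows from the first.
\end{proof}

\section{Markov-monodromy tree and generalized Cohn tree}
In this section we prove Theorems \ref{thm:trees} and \ref{thm:maps}. For any $2\times2$ matrix $A$ and $i,j\in\ZZ$,
\begin{equation}\label{eq:L}
(L^iAL^j)_{12}=a_{12},\qquad \tr(L^iAL^j)=\tr A+(i+j)a_{12}.
\end{equation}
If $X,Y,Z\in SL(2,\ZZ)$ and $\tr Y=-k$, then $-Y^{-1}=Y+kI$ by the Cayley--Hamilton theorem. As $T=-H^{-1}$, we get
\begin{equation}\label{eq:CH}
XYZ=T\iff ZHX=-Y^{-1}\iff ZHX=Y+kI.
\end{equation}
Note also that in a $k$-MM triple or a $k$-GC triple, \emph{any two members determine the third}.

\subsection{Markov-monodromy triples}
Let $\mathcal S$ be the set of triples $(X,Y,Z)$ in $SL(2,\ZZ)$ with $XYZ=T$ and all traces equal to $-k$. The operations $\alpha,\beta$ are clearly bijections of $\mathcal S$, with the inverses shown in the table.

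\begin{lemma}\label{lem:entries}
If $(X,Y,Z)\in\mathcal S$ lies over $(a,b,c)\in\ZZ^3$, then
\[
(YZ)_{12}=a,\qquad (XZ)_{12}=b',\qquad (XY)_{12}=c.
\]
\end{lemma}

\begin{proof}
Inversion in $SL(2,\ZZ)$ negates the $(1,2)$-entry. So the outer equalities follow from $YZ=-X^{-1}H^{-1}$, $XY=-H^{-1}Z^{-1}$ and \eqref{eq:L}. By \eqref{eq:CH}, we have $b=(ZHX)_{12}=(ZX)_{12}+Kac$. The middle equality now follows from
\[
(XZ)_{12}+(ZX)_{12}=a\tr Z+c\tr X=-ka-kc.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees} for $k$-MM triples]
Let $(X,Y,Z)\in\mathcal S$ lie over $(a,b,c)$. Its images under $\alpha^{-1}$ and $\beta^{-1}$ have the forms $(X,Z,\ast)$ and $(\ast,X,Z)$. By Lemma \ref{lem:entries} applied to these images, the new member has $(1,2)$-entry $(XZ)_{12}=b'$ in both cases. So $\pi\colon\mathcal S\to\ZZ^3$ commutes with $\alpha^{-1},\beta^{-1}$, and hence with $\alpha,\beta$. The $k$-MM triples are the elements of $\mathcal S$ over $k$-GM triples, so (1) holds. Statements (2) and (3) follow from (1) and Proposition \ref{prop:descent}.

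For (4), the only matrix in $SL(2,\ZZ)$ with trace $-k$ and first row $(\ell,1)$ is
\[
X_\ell=L^{-k-\ell}JL^\ell=\begin{bmatrix}\ell&1\\-\ell^2-k\ell-1&-k-\ell\end{bmatrix}.
\]
If $(X_\ell,X_m,X_n)\in\mathcal S$, then Lemma \ref{lem:entries} gives $\ell-k-m=m-k-n=1$. Conversely, these equalities and $(JL)^3=-I$ give
\[
X_\ell X_mX_n=L^{-k-\ell}(JL)^3L^{n-1}=-L^{-3k-3}=T.
\]
Thus the $k$-MM triples over $(1,1,1)$ are the triples $(X_\ell,X_{\ell-k-1},X_{\ell-2k-2})$. The operation $\alpha$ maps them bijectively to those over $(1,k+2,1)$ and keeps the first member.
\end{proof}

\subsection{Generalized Cohn triples}
Let $A^*$ be $A$ with its two diagonal entries exchanged. This is transposition in the antidiagonal, so $(AB)^*=B^*A^*$. Also $L^*=L$. For $g\in\ZZ$ put
\begin{equation}\label{eq:psi}
\psi_g(A)=L^{K-g}A^*L^g
=\begin{bmatrix}a_{22}+ga_{12}&a_{12}\\a_{21}+ga_{11}+(K-g)(a_{22}+ga_{12})&a_{11}+(K-g)a_{12}\end{bmatrix},
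\end{equation}
and let $\Psi_g$ apply $\psi_g$ to each member of a triple. Substituting $a_{22}=-k-a_{11}$ shows that $\psi_k=\psi$ on matrices of trace $-k$. Hence $\Psi_k=\Psi$ on $k$-MM triples.

\begin{proposition}\label{prop:psi}
The map $\Psi_g$ is a bijection from the $k$-MM triples to the $k$-GC triples. It satisfies $\pi\Psi_g=\pi$ and commutes with the four operations.
\end{proposition}

\begin{proof}
The map $\psi_g$ is a linear bijection of $M(2,\ZZ)$ that preserves determinants. By \eqref{eq:L}, it preserves $(1,2)$-entries, and $\tr\psi_g(A)=\tr A+Ka_{12}$. So it matches the two trace conditions. Moreover,
\[
\psi_g(X)\psi_g(Z)-S=L^{K-g}(X^*HZ^*-kI)L^g=\psi_g(ZHX-kI).
\]
By \eqref{eq:CH}, this equals $\psi_g(Y)$ exactly when $XYZ=T$. Thus $\Psi_g$ is a bijection as claimed.

Let $\Psi_g(\tau)=(P,Q,R)$. The images under $\Psi_g$ of $\alpha\tau$, $\beta\tau$, $\alpha^{-1}\tau$, $\beta^{-1}\tau$ are $k$-GC triples of the forms $(P,\ast,Q)$, $(Q,\ast,R)$, $(P,R,\ast)$, $(\ast,P,R)$. In each case the defining relation forces $\ast$ to be the matrix in the table.
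\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees} for $k$-GC triples]
Transport the result for $k$-MM triples by $\Psi_g$. For (4), note that $\psi_g(X_\ell)$ has $(1,1)$-entry $g-k-\ell$.
\end{proof}

In particular, $\Psi_g$ gives an isomorphism of planar binary trees
\begin{equation}\label{eq:iso}
\mathrm{MM}\TT(k,\ell)\longrightarrow\mathrm{GC}\TT(k,g-k-\ell),
\end{equation}
and likewise for the trees marked with $\dag$.

\subsection{Markov-monodromy decomposition}
It remains to study $\Phi$, whose inverse is called the Markov-monodromy decomposition in \cite{GMS}.

\begin{proof}[Proof of Theorem \ref{thm:maps}]
The assertions about $\Psi$ are the case $g=k$ of Proposition \ref{prop:psi}. Let $\tau=(X,Y,Z)$ be a $k$-MM triple over $(a,b,c)$. Write $\Phi(\tau)=(P,Q,R)$ and $\alpha^{-1}\tau=(X,Z,Y')$. From $XYZ=XZY'=-H^{-1}$ we obtain
\[
(P,Q,R)=(HX,\;Y'H,\;ZH),\qquad HXZ=-(Y')^{-1}=Y'+kI.
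\]
Hence $PR=(Y'+kI)H=Q+S$. By \eqref{eq:L}, the triple $(P,Q,R)$ lies over $(a,b',c)$ and has the required traces. So it is a $k$-GC triple.

By the definition of $\Phi$, the $k$-GC triples $\Phi(\alpha\tau)$ and $\Phi(\beta\tau)$ have the forms $(P,R,\ast)$ and $(\ast,P,R)$. They are therefore $\alpha^{-1}\Phi(\tau)$ and $\beta^{-1}\Phi(\tau)$, which proves (2).

Finally, $\psi_k^{-1}(A)=L^{-k}A^*L^{k-K}$, so
\[
\Psi^{-1}\Phi(X,Y,Z)=(L^{-k}X^*L^{k},\ \ast\ ,\ L^{K-k}Z^*L^{k-K}).
\]
Every map $A\mapsto L^iA^*L^{-i}$ is an involution. Thus $(\Psi^{-1}\Phi)^2$ fixes the first and third members of each $k$-MM triple, and so it is the identity. It follows that $\Phi$ is a bijection and that (3) holds.
\end{proof}

Since $HX$ and $X$ have the same first row, $\Phi$ maps $\mathrm{MM}\TT(k,\ell)$ onto $\mathrm{GC}\TT^\dag(k,\ell)$, and $\mathrm{MM}\TT^\dag(k,\ell)$ onto $\mathrm{GC}\TT(k,\ell)$.

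\section{Combinatorics of $k$-GM numbers}
\subsection{Fraction labeling and sign words}\label{sec:defs}
For an irreducible fraction $t=p/q$, put $v_t=(q,p)$. The \emph{Farey tree} has root $(\frac01,\frac11,\frac10)$. The left and right children of $(r,t,s)$ are $(r,\ast,t)$ and $(t,\ast,s)$, where $\ast$ is the mediant of its two neighbors. At each vertex, $v_t=v_r+v_s$ and $\det(v_r,v_s)=1$. Each positive irreducible fraction is the middle entry of exactly one vertex \cite[Section 3.2]{Aig}.

We write $(M_r,M_t,M_s)$ and $(C_r,C_t,C_s)$ for the vertices of $\mathrm{MM}\TT(k,0)$ and $\mathrm{GC}\TT(k,-k)$ in the position of $(r,t,s)$. Both lie over the same $k$-GM triple, which we denote by $(m_r,m_t,m_s)$.

Triangulate the plane by the lines on which $x$, $y$ or $x+y$ is an integer. For $t\in(0,1]$, let $\gamma_t$ be the oriented segment from $0$ to $v_t$. Its interior passes alternately through triangles and across edges.

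\begin{definition}[{\cite[Section 7.2]{GMS}}]
The \emph{sign word} $w_t$ is read along $\gamma_t$ as follows.
\begin{itemize}
\item[(1)] The first triangle gives $(-)$ and the last gives $(+)$. Any other triangle is entered and left through two edges. It gives $(-)$ if their common endpoint is to the right of $\gamma_t$, that is, if its part to the left of $\gamma_t$ is a quadrilateral. Otherwise it gives $(+)$.
\item[(2)] An edge gives $(+)^k$ if its midpoint is strictly to the right of $\gamma_t$, and $(-)^k$ otherwise.
\end{itemize}
Writing $w_t=(-)^{a_1}(+)^{a_2}\cdots(-)^{a_{n-1}}(+)^{a_n}$ with all $a_i\geq1$, we set $F^+(k,t)=[a_1,\dots,a_n]$.
\end{definition}

For example, $w_{1/1}=(-)^{k+1}(+)$.

Let $\overline w_t$ be $w_t$ read backwards with every sign changed. The half-turn about $v_t/2$ preserves the triangulation, reverses $\gamma_t$ and exchanges its two sides. So $\overline w_t$ is read along $\gamma_t$ by the same rules, \emph{except that an edge whose midpoint lies on $\gamma_t$ gives $(+)^k$} (compare \cite[Remark 7.9]{GMS}). The rules are invariant under translation by $\ZZ^2$.

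\subsection{Proof of Theorem \ref{thm:cf}}
The next lemma is \cite[Proposition 7.12]{GMS}, expressed with words. Our proof adapts to half-integral points the empty-triangle argument familiar from the standard factorization of Christoffel words (see \cite{Reu}).

\begin{lemma}\label{lem:word}
Let $(r,t,s)$ be a vertex of the Farey tree with $t<1$, and write $\overline w_s=(-)\,u$. Then
\[
w_t=\begin{cases}\overline w_r\,(-)^{3k+2}(+)\,u&\text{if }r\neq\frac01,\\[1mm]
(-)^{2k+2}(+)\,u&\text{if }r=\frac01.\end{cases}
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
\fill[red!15] (0,0)--(3,1)--(5,2)--cycle;
\draw[gray] (0,0) grid (5,2);
\foreach \i in {0,...,4}{\foreach \j in {0,1}{\draw[gray] (\i,\j+1)--(\i+1,\j);}}
\draw[very thick] (2,1)--(3,1) (2,2)--(3,1) (3,2)--(3,1);
\draw[red,thick] (0,0)--(5,2);
\draw[blue,thick] (0,0)--(3,1)--(5,2);
\fill (1.5,0.5) circle (0.7pt);
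\fill (2.5,1) circle (0.7pt);
\fill (4,1.5) circle (0.7pt);
\node[below left] at (0,0) {$0$};
\node[below left] at (3,0.93) {$v_r$};
\node[above right] at (5,2) {$v_t$};
\end{tikzpicture}
\caption{The triangle $\Delta$ for $(r,t,s)=(\frac13,\frac25,\frac12)$, with the edges of type II in bold}
\label{fig:triangle}
\end{figure}

\begin{proof}
Let $\Delta$ be the triangle with vertices $0,v_r,v_t$ (Figure \ref{fig:triangle}). It lies to the right of its side $\gamma_t$, and to the left of its two \emph{short sides} $\gamma_r$ and $v_r+\gamma_s$. In the basis $v_r,v_s$ of $\ZZ^2$ its vertices are $(0,0),(1,0),(1,1)$. Hence its interior contains no point of $\frac12\ZZ^2$, and so no endpoint or midpoint of an edge.

\emph{The edges crossed.} The segment $\gamma_t$ crosses the lines $h=j$, where $h\in\{x,y,x+y\}$ and $j$ is an integer with $0<j<h(v_t)$. Each such line cuts $\Delta$ in a chord from $\gamma_t$ to a short side. This chord has no lattice point in its interior, so it lies in a single edge. We say that the edge has type I, II or III according as $j<h(v_r)$, $j=h(v_r)$ or $j>h(v_r)$. Two chords can meet only at $v_r$, so the chords occur in the same order along $\gamma_t$ as along the short sides. Since $0\leq h(v_r)<h(v_t)$, the segment $\gamma_t$ crosses, in this order,
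\begin{itemize}
\item[(I)] all the edges crossed by $\gamma_r$;
\item[(II)] one edge with right endpoint $v_r$ for each $h$ with $h(v_r)>0$;
\item[(III)] all the edges crossed by $v_r+\gamma_s$.
\end{itemize}
Type III always occurs. If $r\neq\frac01$, then type I occurs and there are three edges of type II. If $r=\frac01$, then type I is absent and there are two edges of type II.

\emph{Signs of edges.} Traverse an edge of type I or III from left to right. It crosses $\gamma_t$ where the chord starts and a short side where the chord ends, both from left to right. Its midpoint is not interior to the chord. If the midpoint comes at or before the start of the chord, the edge gives $(-)^k$ both in $w_t$ and in the barred word of the short side. If it comes at or after the end, the edge gives $(+)^k$ in both. For an edge of type II the chord ends at the endpoint $v_r$. So only the first case is possible, and the edge gives $(-)^k$.

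\emph{Signs of triangles.} A triangle between two edges of type I, or two of type III, has the same sign for $\gamma_t$ as for the short side, because these edges have the same right endpoints for both segments. A triangle between two edges of type II gives $(-)$, because they share their right endpoint $v_r$. A triangle between an edge of type II and an edge of another type gives $(+)$, because the latter edge does not contain $v_r$.

Consequently, the part of $w_t$ after the last edge of type II is $(+)u$. If $r\neq\frac01$, the part before the first such edge is $\overline w_r$, and the three edges with the two triangles between them give $(-)^{3k+2}$. If $r=\frac01$, the part before is a single $(-)$, and the two edges with the triangle between them give $(-)^{2k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
Let $W_t$ be the product obtained from $w_t$ by replacing $(-)$ with $U$ and $(+)$ with $L$. The same replacement turns $\overline w_t$ into the transpose $W_t^\tp$. By the classical matrix formula for convergents,
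\begin{equation}\label{eq:W}
W_t=U^{a_1}L^{a_2}\cdots U^{a_{n-1}}L^{a_n}
=\begin{bmatrix}a_1&1\\1&0\end{bmatrix}\cdots\begin{bmatrix}a_n&1\\1&0\end{bmatrix}
=\begin{bmatrix}N_{1,n}&N_{1,n-1}\\N_{2,n}&N_{2,n-1}\end{bmatrix}.
\end{equation}
So the formula for $M_t$ says that $M_t=W_tJ$. We put $W_{0/1}=L^{-k}$ and prove this equality for all $t\in[0,1]$, by induction on the denominator.

The root of $\mathrm{MM}\TT(k,0)$ is $(X_0,M_{1/1},X_{-k-1})$. Thus $M_{0/1}=X_0=W_{0/1}J$, and \eqref{eq:CH} gives
\[
M_{1/1}=X_{-k-1}HX_0-kI=\begin{bmatrix}-k-1&k+2\\-1&1\end{bmatrix}=U^{k+1}LJ=W_{1/1}J.
\]
Now let $(r,t,s)$ be a vertex with $0<t<1$. Then $r$ and $s$ lie in $[0,1]$ and have smaller denominators than $t$. Since $U^{-1}LU^{-1}=J^\tp$ and $U^K=H^\tp$, both cases of Lemma \ref{lem:word} read
\[
W_t=W_r^\tp\,U^{K-1}LU^{-1}\,W_s^\tp=(W_sJHW_r)^\tp.
\]
Every $W\in SL(2,\ZZ)$ satisfies $WJW^\tp=J$, that is, $W^\tp J=-(WJ)^{-1}$. By \eqref{eq:CH} and the induction hypothesis,
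\[
-M_t^{-1}=M_sHM_r=W_sJHW_rJ=W_t^\tp J=-(W_tJ)^{-1}.
\]
This completes the induction.

Finally, \eqref{eq:iso} with $g=\ell=0$ gives $C_t=\psi_0(M_t)=HM_t^*$, which is the formula for $C_t$.
\end{proof}

\subsection{Numerators and characteristic numbers}
We finish with the consequences for the numbers themselves.

\begin{proof}[Proof of Corollary \ref{cor:numbers}]
By Lemma \ref{lem:roots}, a $k$-GM triple other than $(1,1,1)$ has a peaked ordering, which is unique up to reversal. By Proposition \ref{prop:descent}, each peaked triple equals $(m_r,m_t,m_s)$ for exactly one vertex $(r,t,s)$ of the Farey tree. Reversal fixes $(1,k+2,1)$ and interchanges $\alpha$ and $\beta$. It therefore interchanges the left subtree, where $t<1$, with the right subtree, where $t>1$. This proves (1). Statement (2) follows from (1) and Theorem \ref{thm:cf}, since $m_{0/1}=m_{1/0}=1$ and all other $m_t$ exceed $1$.

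For (3), Lemma \ref{lem:entries} and Theorem \ref{thm:cf} give
\[
m_s=(M_rM_t)_{12}=(M_r)_{11}\,m_t+m_rN_{2,n}.
\]
So $N_{2,n}$ solves the congruence, and $0<N_{2,n}<m_t$ because $F^+(k,t)=m_t/N_{2,n}>1$. The same equality shows that $\gcd(m_r,m_t)=\gcd(m_r,m_t,m_s)$. The latter is $1$, since $\alpha$ and $\beta$ preserve the greatest common divisor of a triple. Hence the solution is unique.
\end{proof}

\begin{example}
Let $k=1$. Starting from $F^+(1,\frac11)=[2,1]$, Lemma \ref{lem:word} gives $F^+(1,\frac12)=[4,3]=\frac{13}{3}$, then $F^+(1,\frac13)=[4,1,2,4]=\frac{61}{13}$, and then
\[
F^+\left(1,\tfrac25\right)=[4,2,1,4,5,1,2,4]=\frac{4683}{1075}.
\]
Here $(61,4683,13)$ is a $1$-GM triple, and $61\cdot1075=14\cdot4683+13$.
\end{example}

\begin{remark}\label{rem:reading}
Two statements are worded differently in \cite{GMS}.
\begin{itemize}
\item[(1)] In \cite[Theorem 1.4]{GMS} the starting triples $(1,1,1)$ and $(1,k+2,1)$ are named in the opposite order from Theorem \ref{thm:trees}, whose order is that of \cite[Section 5]{GMS}. The other version follows too, because $\alpha(1,1,1)=(1,k+2,1)$.
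\item[(2)] The correspondence between Farey triples and $k$-GM triples is phrased as an equivalence in \cite[Theorem 1.13 (3), Corollary 7.11 (3)]{GMS}. What is established there, and here, is the bijection of Corollary \ref{cor:numbers} (1). If the converse implication were read as applying to arbitrary labels, it would imply that $t\mapsto m_t$ is injective on $(0,1]$. That is the uniqueness conjecture, which \cite{GMS} states as open and which we do not claim.
\end{itemize}
\end{remark}

\end{document}
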